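\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}
\title{Optimal Approximation Schemes for Hard Capacitated\\ $k$-facility Location with Few Clients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how well the hard capacitated $k$-facility location problem can be approximated as a function of the number $m$ of clients. Aardal, van den Berg, Gijswijt and Li gave a fully polynomial time approximation scheme (FPTAS) for one client, and an exact algorithm for a fixed number of clients with uniform capacities.

We give an FPTAS for every fixed $m$, with arbitrary capacities, opening costs and service costs. For metric service costs we obtain running time $2^{O(m^2)}(1/\epsilon)^{2m+O(1)}L^{O(1)}$, where $L$ is the input length. We then show that, under the Exponential Time Hypothesis, no scheme runs in time $g(m)(L/\epsilon)^{o(m)}$ for any function $g$, even in the metric case. Finally, we solve the uniform case exactly in time $m^{O(m)}n^3$, where $n$ is the number of facilities. None of the algorithms violates a capacity or opens more than $k$ facilities.
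\end{abstract}

\section{Introduction}
An instance of the capacitated $k$-facility location problem (CKFL) consists of a set $F$ of $n$ facilities, a set $D=\{1,\dots,m\}$ of clients and an integer $k\le n$. Facility $i$ has capacity $s_i\ge1$ and opening cost $f_i\ge0$, and can be opened only once. Client $j$ has demand $d_j\geq 1$, which may be split. One unit sent from $i$ to $j$ costs $c_{ij}\ge0$. The problem is the mixed integer program
\begin{alignat*}{2}
\min\quad&\sum_{i\in F}f_iy_i+\sum_{i\in F}\sum_{j\in D}c_{ij}x_{ij}\\
\text{subject to:}\quad&\sum_{i\in F}x_{ij}=d_j,&&\forall j\in D,\\
&\sum_{j\in D}x_{ij}\le s_iy_i,&&\forall i\in F,\\
&\sum_{i\in F}y_i\le k,\\
&x_{ij}\ge0,\quad y_i\in\{0,1\},\qquad&&\forall i\in F,\ \forall j\in D.
\end{alignat*}
All data are integers written in binary. We write $L$ for the input length, $\Delta=\sum_jd_j$ for the total demand and $\OPT$ for the optimum. The instance is \emph{metric} if $c$ is the restriction of a given metric on $F\cup D$, in which distinct points may have distance zero. We assume that the instance is feasible, which means that the $k$ largest capacities sum to at least $\Delta$. For fixed $y$ the program is a transportation problem, so some optimal solution is integral. Throughout, $0<\epsilon\le1$, and $\poly$ denotes a polynomial whose degree does not depend on $m$.

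Aardal, van den Berg, Gijswijt and Li \cite{ABGL} showed that CKFL is NP-hard for $m=1$ and gave an FPTAS for that case. For a fixed $m\ge2$ their polynomial time algorithm needs all capacities to be equal. With unequal capacities the problem resembles an $m$-dimensional knapsack problem, and the two-dimensional knapsack problem has no FPTAS unless P${}={}$NP \cite{MC}. In this paper we show that CKFL nevertheless has an FPTAS for every fixed $m$, and we determine the exponent of its running time up to a constant factor.

Our results are parameterized by $m$ or by $k$. They fall short of the two main questions about unrestricted instances: we give no polynomial time constant factor approximation for CKFL, and no better ratio for capacitated facility location.

\subsection{Related Work}
The single-client scheme of \cite{ABGL} extends the FPTAS for the knapsack problem with a cardinality constraint \cite{CKPP,Lawler}. For uniform capacities, \cite{ABGL} gives an exact algorithm with running time $O(\binom nm n^3)$ for fixed $m$. We know of no earlier FPTAS for two or more clients with non-uniform capacities.

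For metric instances with any number of clients and uniform opening costs, \cite{ABGL} gives a $(7+\epsilon)$-approximation that opens $2k$ facilities. For capacitated $k$-median, where $f=0$, constant factors are known if the capacities \cite{DeL} or the number of facilities \cite{DaL} may be exceeded by a factor $1+\epsilon$. Without violations, the best published ratio in polynomial time is $O(\log k)$; see \cite{ABMMW,DaL}. In time $g(k,\epsilon)\poly(L)$, Adamczyk et al.\ \cite{ABMMW} obtained ratio $7+\epsilon$, and Cohen-Addad and Li \cite{CL} obtained $3+\epsilon$. Without the cardinality constraint, the ratio $5$ is known for general opening costs \cite{BGG} and $3+\epsilon$ for uniform opening costs \cite{FW}.

We use several familiar ideas. An optimal transportation plan can be described by one price for each node on the small side of the graph \cite{AHA,TN}. Rounding costs while keeping capacities exact is the standard device for knapsack problems \cite{Lawler}. Splitting a formula into blocks and encoding the blocks as numbers is the method behind the lower bound for $d$-SUM in \cite{PW}. Section~\ref{sec:uniform} builds on the description of extreme points in \cite[Section~3]{ABGL}.

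\subsection{Our Contributions and Techniques}
(i) We give an FPTAS for every fixed number of clients, without assuming the triangle inequality (Theorem~\ref{thm:general}). We list a family of forests, one of which supports an optimal solution. On a forest, each subtree interacts with the rest through a single number, which a dynamic program can keep exactly.

(ii) For metric instances we remove the input length from the exponential part of the running time (Theorem~\ref{thm:metric}). The key step is to choose prices twice. The first choice reduces the facilities to $2^m$ types, and the second produces a forest. As a consequence, metric CKFL with arbitrary opening costs and binary demands has a deterministic $(3+\epsilon)$-approximation in time $g(k,\epsilon)\poly(L)$ (Corollary~\ref{cor:k}).

(iii) We prove that the exponent in both schemes must grow linearly with $m$, under the Exponential Time Hypothesis (Theorem~\ref{thm:lower}). The reduction lets the capacity of one facility determine, through a price, the flows to many clients at once.

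(iv) For uniform capacities this obstacle disappears: the exact problem is fixed-parameter tractable in $m$ (Theorem~\ref{thm:uniform}).

\section{The Problem with Arbitrary Service Costs}\label{sec:general}
Write
\[
c_{ij}=r_i+e_{ij},\qquad r_i:=\min_{j\in D}c_{ij}.
\]
Two facilities have the same \emph{type} if they have the same vector $(e_{ij})_{j\in D}$. We regard a type $t$ as a set of facilities and write $e_{tj}$ for the common value. Facilities of one type may differ in $s_i$, $f_i$ and $r_i$. Let $N\le n$ be the number of types.

\begin{theorem}\label{thm:general}
A feasible solution of CKFL of cost at most $(1+\epsilon)\OPT$ can be found in time $(mN)^{m-1}\poly(L,1/\epsilon)$. In particular, CKFL has an FPTAS for every fixed $m$.
\end{theorem}

\subsection{The Structure of Optimal Solutions}
For a price vector $\lambda\in\mathbb Q^D$, let $T_i(\lambda)$ be the set of clients $j$ that maximize $\lambda_j-c_{ij}$.

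We define a finite set $\Lambda(c)$ of price vectors as follows. Choose a tree on $D$, directed away from client $1$, and choose a facility $i$ for each arc $(j,j')$. Set $\lambda_1=0$, and along each arc set
\[
\lambda_{j'}=\lambda_j+c_{ij'}-c_{ij}.
\]
Suppose that, for each pair $j,j'$, the difference $c_{ij'}-c_{ij}$ takes at most $K$ values as $i$ ranges over $F$. Each client other than $1$ chooses a parent and a difference, so
\begin{equation}\label{eq:count}
|\Lambda(c)|\le(mK)^{m-1},
\end{equation}
and $\Lambda(c)$ can be listed with polynomial overhead. We can always take $K=N$.

\begin{lemma}\label{lem:prices}
Let the service costs be rational, and let $(x,y)$ be an optimal solution. There is a $\lambda\in\Lambda(c)$ such that $x_{ij}>0$ implies $j\in T_i(\lambda)$.
\end{lemma}
\begin{proof}
In the complete directed graph on $D$, give the arc $(j,j')$ the length
\[
\min\{c_{ij'}-c_{ij}\mid x_{ij}>0\}.
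\]
This is well defined because $d_j>0$.

Suppose that there is a simple cycle of negative length. For each arc $(j,j')$ of the cycle take a facility $i$ attaining the minimum, and move the same small amount from $x_{ij}$ to $x_{ij'}$. No facility changes its load. Each client on the cycle loses and gains the same amount. The cost decreases, which is a contradiction.

Let $\lambda_j$ be the length of a shortest path from $1$ to $j$. A shortest path tree shows that $\lambda\in\Lambda(c)$. If $x_{ij}>0$, then $\lambda_{j'}\le\lambda_j+c_{ij'}-c_{ij}$ for every $j'$. Thus $j\in T_i(\lambda)$.
\end{proof}

Let $\Gamma$ be a bipartite graph whose nodes are the types and the clients. A solution is \emph{supported} by $\Gamma$ if $x_{ij}>0$ only when the type of $i$ is adjacent to $j$.

\begin{lemma}\label{lem:forests}
In time $(mN)^{m-1}\poly(L)$ we can list at most $(mN)^{m-1}$ forests on the types and clients, one of which supports an integral optimal solution.
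\end{lemma}
\begin{proof}
Number the pairs $(t,j)$ by $\iota(t,j)\in\{1,\dots,Nm\}$, and put
\[
e'_{tj}=e_{tj}+\frac{2^{\iota(t,j)}}{2^{Nm+1}\Delta},\qquad c'_{ij}=r_i+e'_{tj}\quad(i\in t).
\]
Replacing $c$ by $c'$ raises the cost of any feasible solution by at most $1/2$. Integral solutions have integer cost under $c$. Hence an integral optimal solution for $c'$ is optimal for $c$.

For $\lambda\in\Lambda(c')$, let $\Gamma(\lambda)$ join each type $t$ to the clients that maximize $\lambda_j-e'_{tj}$. By \eqref{eq:count} there are at most $(mN)^{m-1}$ such graphs. By Lemma~\ref{lem:prices}, applied to $c'$, one of them supports an integral optimal solution.

It remains to show that each $\Gamma(\lambda)$ is acyclic. Consider a cycle $j_1,t_1,j_2,\dots,j_q,t_q,j_{q+1}=j_1$. For each $a$ we have $e'_{t_aj_{a+1}}-e'_{t_aj_a}=\lambda_{j_{a+1}}-\lambda_{j_a}$. Summing gives
\[
\sum_{a=1}^q\bigl(e'_{t_aj_{a+1}}-e'_{t_aj_a}\bigr)=0.
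\]
The terms $e_{tj}$ contribute an integer to this sum. The perturbations contribute a signed sum of distinct powers of two, divided by $2^{Nm+1}\Delta$. That number is nonzero and has absolute value below $1$. So the sum is not zero, a contradiction.
\end{proof}

\subsection{Dynamic Programming on a Forest}
\begin{lemma}\label{lem:dp}
Let a forest $\Gamma$ and an integer $Z\ge1$ be given. Suppose that $\Gamma$ supports an integral feasible solution of cost $C\le Z$. In time $\poly(L,\log Z,1/\epsilon)$ we can find a feasible solution of cost at most $C+\epsilon Z$, and of cost $0$ if $C=0$.
\end{lemma}
\begin{proof}
We first aggregate the facilities of each type. An \emph{aggregated solution} consists of a set $S$ of at most $k$ facilities, integer loads $0\le z_i\le s_i$ for $i\in S$, and integer flows $0\le x_{tj}\le\Delta$ on the edges of $\Gamma$, such that
\begin{equation}\label{eq:agg}
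\sum_jx_{tj}\le\sum_{i\in S\cap t}z_i\quad\text{for each type }t,\qquad
\sum_tx_{tj}\ge d_j\quad\text{for each client }j.
\end{equation}
Its cost is $\sum_{i\in S}(f_i+r_iz_i)+\sum_{t,j}e_{tj}x_{tj}$. The solution in the statement gives an aggregated solution of cost $C$. Conversely, we can discard excess supply and distribute each type's flow among its open facilities. This turns an aggregated solution into a feasible solution of no larger cost.

The cost has at most $\nu:=2n+m$ terms, one for each facility and each edge. Put $\delta=\epsilon Z/\nu$, and define the \emph{rounded cost} as
\[
\sum_{i\in S}\Bigl\lceil\frac{f_i+r_iz_i}{\delta}\Bigr\rceil+\sum_{t,j}\Bigl\lceil\frac{e_{tj}x_{tj}}{\delta}\Bigr\rceil .
\]
The given solution has rounded cost at most $C/\delta+\nu$, hence at most $P:=\lceil\nu/\epsilon\rceil+\nu$. Its rounded cost is $0$ if $C=0$. The true cost of any solution is at most $\delta$ times its rounded cost. So it suffices to minimize the rounded cost exactly, among solutions for which it is at most $P$.

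All tables below are indexed by $0\le g\le k$ and $0\le p\le P$, and may have entries $-\infty$. The \emph{product} of tables $A$ and $A'$ is
\[
(A*A')(g,p)=\max\{A(g',p')+A'(g-g',p-p')\mid 0\le g'\le g,\ 0\le p'\le p\}.
\]
Root each tree of $\Gamma$. For a node $v$, consider choices of facilities, loads and flows within its subtree that satisfy \eqref{eq:agg} at every node of the subtree except possibly $v$. The \emph{balance} of a type $v$ is its total load minus its flow to its children. The balance of a client $v$ is its flow from its children minus $d_v$. Let $B_v(g,p)$ be the maximum balance over choices with at most $g$ facilities and rounded cost at most $p$.

We compute $B_v$ from three kinds of tables.
\begin{itemize}
\item For a facility $i$, let $A_i(g,p)$ be the largest integer $z\le s_i$ with $f_i+r_iz\le p\delta$, provided that $g\ge1$ and $f_i\le p\delta$. Otherwise $i$ stays closed and $A_i(g,p)=0$.
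\item For a child $w$ of $v$, let $b_w(q)$ be the largest flow on the edge $\{v,w\}$ whose rounded cost is at most $q$. If the edge is $\{t,j\}$, then $b_w(q)=\min\{\Delta,\lfloor q\delta/e_{tj}\rfloor\}$, or $\Delta$ if $e_{tj}=0$. If $w$ is a type with balance $B$, the most it can add to the balance of $v$ is
\[
\varphi_w(B,q)=\begin{cases}\min\{B,b_w(q)\}&\text{if }B\ge0,\\-\infty&\text{otherwise.}\end{cases}
\]
\item If the child $w$ is a client with balance $B$, its unmet demand must come from $v$. In this case the contribution is
\[
\varphi_w(B,q)=\begin{cases}\min\{B,0\}&\text{if }-B\le b_w(q),\\-\infty&\text{otherwise.}\end{cases}
\]
\end{itemize}
In both cases $\varphi_w$ is nondecreasing in $B$, so only the maximum balance of $w$ matters. The best contribution of the child $w$ is therefore
\[
A_w(g,p)=\max_{0\le q\le p}\varphi_w\bigl(B_w(g,p-q),q\bigr).
\]
Different children involve disjoint facilities and edges. Hence, for a type $v$, the table $B_v$ is the product of the $A_i$ with $i\in v$ and the $A_w$ of its children. For a client $v$ it is the product of the $A_w$ of its children and the constant table $-d_v$.

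Finally, for each root $v$ form the table that is $0$ where $B_v\ge0$ and $-\infty$ elsewhere. Take the product of these tables over all roots. The least $p$ for which its entry $(k,p)$ is $0$ is the minimum rounded cost, and a solution is recovered by backtracking. There are $O(\nu)$ products, each taking $O(k^2P^2)$ operations on numbers of polynomial length.
\end{proof}

\begin{algorithm}[An approximation scheme for arbitrary service costs]\label{alg:general}\mbox{}\\
\textbf{Input:} a feasible instance of CKFL and $\epsilon>0$.\\
\textbf{Output:} a feasible solution of cost at most $(1+\epsilon)\OPT$.
\begin{enumerate}
\item List the forests of Lemma~\ref{lem:forests}.
\item Let $U=1+\sum_if_i+\Delta\max_{i,j}c_{ij}$. For each listed forest and each power of two $Z$ with $1\le Z\le2U$, run the dynamic program of Lemma~\ref{lem:dp} with accuracy $\epsilon/2$. Keep its solution if it finds one.
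\item Return the cheapest solution found.
\end{enumerate}
\end{algorithm}

\paragraph{Proof of Theorem~\ref{thm:general}.}
Every solution found is feasible. Consider a forest that supports an integral optimal solution, and the least power of two $Z\ge\max\{1,\OPT\}$. If $\OPT=0$, Lemma~\ref{lem:dp} returns a solution of cost $0$. Otherwise $Z\le2\OPT$, and the cost is at most $\OPT+\epsilon Z/2\le(1+\epsilon)\OPT$. There are $O(L)$ values of $Z$, so the running time follows from Lemmas~\ref{lem:forests} and~\ref{lem:dp}.\qed

\section{The Problem with Metric Service Costs}\label{sec:metric}
In this section we show that the triangle inequality makes the number of forests independent of the number of facilities. We write $\mathrm{dist}$ for the metric and assume that its values are integers.

\begin{theorem}\label{thm:metric}
For metric CKFL, a feasible solution of cost at most $(1+\epsilon)\OPT$ can be found in time $2^{O(m^2)}(1/\epsilon)^{2m}\,\poly(L,1/\epsilon)$.
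\end{theorem}

We use two reductions. The first bounds the number of cost differences. The second bounds the number of types, and does not need the triangle inequality.

\begin{lemma}\label{lem:round}
Let $1/\epsilon$ be an integer. For a metric instance we can compute costs $\hat c$ with $c_{ij}\le\hat c_{ij}\le(1+\epsilon)c_{ij}$, such that $2\hat c/\epsilon$ is integral and, for each pair $j,j'$, the difference $\hat c_{ij'}-\hat c_{ij}$ takes at most $9m/\epsilon^2$ values.
\end{lemma}
\begin{proof}
Let $h=h(i)$ be a client nearest to $i$, so that $r_i=c_{ih}$. By the triangle inequality,
\[
0\le e_{ij}\le\mathrm{dist}(h,j)\le c_{ih}+c_{ij}\le2c_{ij}.
\]
Round $e_{ij}$ up to a multiple $\hat e_{ij}$ of $\epsilon\,\mathrm{dist}(h,j)/2$, with $\hat e_{ij}=0$ if this distance is zero. Put $\hat c_{ij}=r_i+\hat e_{ij}$. The rounding adds at most $\epsilon c_{ij}$, and the multiplier lies in $\{0,\dots,2/\epsilon\}$. The difference $\hat c_{ij'}-\hat c_{ij}=\hat e_{ij'}-\hat e_{ij}$ is determined by $h(i)$ and two multipliers. So it takes at most $m(2/\epsilon+1)^2\le9m/\epsilon^2$ values.
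\end{proof}

\begin{lemma}\label{lem:types}
Let $c$ be any nonnegative integer service costs. For each $\lambda\in\Lambda(c)$ we can construct integer costs $c^\lambda\ge c$ with at most $2^m$ types. For at least one $\lambda$, the optimum under $c^\lambda$ equals the optimum under $c$.
\end{lemma}
\begin{proof}
Put $E=\max_{i,j}c_{ij}$, $T_i=T_i(\lambda)$ and $\rho_i=\min_{j\in T_i}c_{ij}$. Define
\[
c^\lambda_{ij}=\begin{cases}c_{ij}&\text{if }j\in T_i,\\ \rho_i+E&\text{otherwise.}\end{cases}
\]
Then $c^\lambda\ge c$, and the minimum of row $i$ is $\rho_i$. Since $\lambda_j-c_{ij}$ is constant on $T_i$, we have
\[
c^\lambda_{ij}-\rho_i=\begin{cases}\lambda_j-\min_{j'\in T_i}\lambda_{j'}&\text{if }j\in T_i,\\ E&\text{otherwise.}\end{cases}
\]
Thus the type of $i$ is determined by the set $T_i\subseteq D$. By Lemma~\ref{lem:prices}, for some $\lambda$ an optimal solution uses only pairs with $j\in T_i$. Its cost is unchanged.
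\end{proof}

\paragraph{Proof of Theorem~\ref{thm:metric}.}
Let $\epsilon'=1/\lceil3/\epsilon\rceil$. Apply Lemma~\ref{lem:round} with $\epsilon'$, and multiply all opening and service costs by $2/\epsilon'$ to make them integral. For each $\lambda\in\Lambda(\hat c)$, run Algorithm~\ref{alg:general} with accuracy $\epsilon'$ on the costs $\hat c^{\lambda}$ of Lemma~\ref{lem:types}. Return the solution with the least original cost.

Neither reduction lowers a cost, and for the right $\lambda$ the optimum grows by a factor at most $1+\epsilon'$. So the returned solution costs at most $(1+\epsilon')^2\OPT\le(1+\epsilon)\OPT$.

By \eqref{eq:count} there are at most $(9m^2/\epsilon'^2)^{m-1}$ vectors $\lambda$. By Theorem~\ref{thm:general} each takes time $(m2^m)^{m-1}\poly(L,1/\epsilon)$. The product has the stated form.\qed

\subsection{Extension}
We now allow any number of clients and consolidate them, as in \cite[Section~4.2]{ABGL}. Theorem~\ref{thm:metric} replaces the rounding step that opens $2k$ facilities there. For unit demands and no opening costs, the ratio below is due to Cohen-Addad and Li \cite{CL}, whose dependence on $k$ is better.

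\begin{corollary}\label{cor:k}
Metric CKFL has a deterministic $(3+\epsilon)$-approximation algorithm with running time $g(k,\epsilon)\poly(L)$, for a computable function $g$. It opens at most $k$ facilities and respects all capacities.
\end{corollary}
\begin{proof}
For nonempty $H\subseteq F$ let $W(H)=\sum_jd_j\,\mathrm{dist}(j,H)$. Let $H^*$ minimize $W$ over sets of at most $k$ facilities, so that $W(H^*)\le\OPT$. Local search for weighted $k$-median finds in polynomial time a set $H$ with $|H|\le k$ and $W(H)\le6W(H^*)$ \cite{AGKMMP}.

For any nonempty $H$, comparing the gains client by client gives
\[
W(H)-W(H^*)\le\sum_{i\in H^*}\bigl(W(H)-W(H\cup\{i\})\bigr).
\]
So adding the best facility to $H$ multiplies a positive excess $W(H)-W(H^*)$ by at most $1-1/k$. After $\lceil k\ln(5/\epsilon)\rceil$ additions we have $W(H)\le(1+\epsilon)\OPT$.

Move every client to its nearest point of $H$, and merge the clients at each point. This gives a metric instance with $O(k\log(2/\epsilon))$ clients. By the triangle inequality, a solution of either instance gives a solution of the other with the same open facilities and at most $W(H)$ additional cost. Theorem~\ref{thm:metric} therefore yields a solution of the original instance of cost at most
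\[
(1+\epsilon)\bigl(\OPT+W(H)\bigr)+W(H)\le(3+5\epsilon)\OPT .
\]
It remains to replace $\epsilon$ by $\epsilon/5$.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}
In this section we show that the exponents in Theorems~\ref{thm:general} and~\ref{thm:metric} cannot be made sublinear in $m$. We assume the Exponential Time Hypothesis (ETH).

\begin{theorem}\label{thm:lower}
Assume ETH. There are constants $\delta>0$ and $m_0$ such that, for each fixed $m\ge m_0$, no algorithm finds $(1+\epsilon)$-approximate solutions to CKFL with $m$ clients in time $O((L/\epsilon)^{\delta m})$. This holds for metric instances with $k=n$. In particular, no scheme runs in time $g(m)(L/\epsilon)^{o(m)}$ for any function $g$.
\end{theorem}

We reduce from 1-in-3-SAT, in which each clause has three literals and exactly one of them must be true. By \cite{IPZ}, ETH implies that 3-SAT has no algorithm whose running time is subexponential in the number of variables plus clauses. A clause $a\vee b\vee c$ can be replaced by the three 1-in-3 clauses
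\[
(\neg a,w_1,w_2),\qquad(b,w_2,w_3),\qquad(\neg c,w_3,w_4),
\]
with new variables $w_1,\dots,w_4$. This standard reduction is linear. Hence there is a $\rho>0$ such that 1-in-3-SAT with at most $\ell$ variables and at most $\ell$ clauses cannot be decided in time $O(2^{\rho\ell})$.

\medskip\noindent\textbf{From a formula to monotone equations.}
Fix an integer $r\ge1$, and put $h=\lceil\ell/r\rceil$, $R=2^h$ and $A=4^h$. Pad the variables and divide them into $r$ blocks of $h$ variables. Divide the clauses into $r$ blocks of at most $h$ clauses. Number the assignments to each variable block by $v\in\{1,\dots,R\}$.

Let $a_{pq}(v)$ be the integer whose $t$-th base-$4$ digit counts the literals of the $t$-th clause of clause block $q$ that belong to variable block $p$ and are true under $v$. Let $b_q$ have the digit $1$ for each clause of block $q$. A clause has three literals, so there are no carries in $\sum_pa_{pq}(v_p)$, and this sum is less than $A$. Thus $(v_1,\dots,v_r)$ satisfies the formula if and only if $\sum_pa_{pq}(v_p)=b_q$ for every $q$.

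Define
\[
g_{pq}(0)=0,\qquad g_{pq}(v)=a_{pq}(v)+Av\quad(1\le v\le R),\qquad G_p(v)=\sum_qg_{pq}(v).
\]
Each $g_{pq}$ is strictly increasing. For $V\in\{r,\dots,rR\}$ consider the system
\begin{equation}\label{eq:system}
\sum_{p=1}^rg_{pq}(v_p)=b_q+AV\qquad(q=1,\dots,r).
\end{equation}
Comparing quotients and remainders modulo $A$ shows that its solutions are exactly the satisfying assignments with $\sum_pv_p=V$. So the formula is satisfiable if and only if \eqref{eq:system} is solvable for some $V$.

\medskip\noindent\textbf{From the equations to an instance.}
Fix $V$. Put
\[
H_p(v)=\sum_{w=v+1}^R(R+1-w)\bigl(G_p(w)-G_p(w-1)\bigr),\qquad H=\max_{p,v}H_p(v),
\]
\[
Q=\sum_q(b_q+AV),\qquad M=(r+1)H+Q+1,\qquad\theta=rM+Q.
\]
There are $2r$ clients. Client $\alpha_p$ has demand $1+G_p(R)$, and client $\beta_q$ has demand $b_q+AV$. There are two kinds of facilities, with $1\le p,q\le r$ and $1\le v,w\le R$.
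\begin{itemize}
\item The \emph{link} $(p,q,w)$ has capacity $g_{pq}(w)-g_{pq}(w-1)$ and opening cost $0$. It serves $\beta_q$ at unit cost $0$ and $\alpha_p$ at unit cost $R+1-w$.
\item The \emph{selector} $(p,v)$ has capacity $1+G_p(v)$ and opening cost $M+G_p(v)-H_p(v)$. It serves $\alpha_p$ at unit cost $0$.
\end{itemize}
All other service costs are $\theta+1$, and $k=n$.

\begin{lemma}\label{lem:reduction}
The instance has a solution of cost at most $\theta$ if and only if \eqref{eq:system} is solvable.
\end{lemma}
\begin{proof}
Let $(v_p)$ solve \eqref{eq:system}. Open all links and the selectors $(p,v_p)$, and use them fully. Send the link $(p,q,w)$ to $\beta_q$ if $w\le v_p$, and to $\alpha_p$ otherwise. Client $\alpha_p$ receives $1+G_p(v_p)$ from its selector and $G_p(R)-G_p(v_p)$ from links. Client $\beta_q$ receives $\sum_pg_{pq}(v_p)$. So all demands are met exactly. The service cost is $\sum_pH_p(v_p)$, and the total cost is $rM+\sum_pG_p(v_p)=rM+Q=\theta$.

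Conversely, take an integral solution of cost at most $\theta$. It uses no pair of cost $\theta+1$. The links that can serve $\alpha_p$ have total capacity $G_p(R)$, so at least one selector $(p,\cdot)$ is open for each $p$. Opening $r+1$ selectors costs at least $(r+1)(M-H)=\theta+1$. Hence exactly one selector $(p,v_p)$ is open for each $p$.

Client $\alpha_p$ needs at least $G_p(R)-G_p(v_p)$ units from links. This is precisely the total capacity of the links $(p,q,w)$ with $w>v_p$. These links are strictly cheaper for $\alpha_p$ than those with $w\le v_p$. So serving $\alpha_p$ costs at least $H_p(v_p)$, and equality requires that $\alpha_p$ uses all links $(p,q,w)$ with $w>v_p$ to full capacity.

The open capacity is at most $r+\sum_pG_p(v_p)+\sum_pG_p(R)$, and the total demand is $r+Q+\sum_pG_p(R)$. Hence $\sum_pG_p(v_p)\ge Q$. The cost of the solution is therefore at least
\[
\sum_p\bigl(M+G_p(v_p)-H_p(v_p)\bigr)+\sum_pH_p(v_p)=rM+\sum_pG_p(v_p)\ge\theta ,
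\]
and equality must hold throughout. In particular $\beta_q$ is served only by links $(p,q,w)$ with $w\le v_p$, so
\[
\sum_pg_{pq}(v_p)\ge b_q+AV\qquad\text{for every }q.
\]
Summed over $q$, both sides equal $Q$. So each of these inequalities is an equality, and \eqref{eq:system} holds.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:lower}.}
Add $\theta+1$ to every service cost. Since $R\le Q\le\theta$, all service costs now lie between $\theta+1$ and $2(\theta+1)$. Give distinct facilities, and distinct clients, mutual distance $\theta+1$. The result is a metric. Every feasible solution becomes more expensive by exactly $(\theta+1)\Delta$, so the threshold in Lemma~\ref{lem:reduction} becomes $\theta'=\theta+(\theta+1)\Delta$.

The optimum is an integer. With $\epsilon=1/(\theta'+1)$, a $(1+\epsilon)$-approximate solution therefore costs less than $\theta'+1$ if and only if $\OPT\le\theta'$.

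For fixed $r$ we have $n=O(2^h)$, $\Delta=O(2^{3h})$, $\theta=O(2^{4h})$ and $\theta'=O(2^{7h})$. Even with the whole metric written out, $L=O(h2^{2h})$. So $L/\epsilon=O(2^{10h})$, and the instance can be built in time $O(2^{3h})$. It has $m=2r$ clients. To obtain $m=2r+1$, split $\alpha_1$ into two clients at the same location. In both cases $m\le3r$.

Suppose that an algorithm as in the theorem exists for this $m$. Running it for all $O(2^h)$ values of $V$ decides the formula in time
\[
O\bigl(2^{4h+30\delta rh}\bigr)=O\bigl(2^{(4/r+30\delta)\ell}\bigr).
\]
For $\delta=\rho/60$ and $r\ge8/\rho$ this is $O(2^{\rho\ell})$, a contradiction. So we may take $m_0=2\lceil8/\rho\rceil$.\qed

\section{The Problem with Uniform Capacities}\label{sec:uniform}
The lower bound relies on unequal capacities. In this section $s_i=s$ for all $i$, while opening and service costs are arbitrary.

\begin{theorem}\label{thm:uniform}
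CKFL with uniform capacities can be solved exactly with $m^{O(m)}n^3$ arithmetic operations on numbers of polynomial length.
\end{theorem}

The structure used below is that of \cite[Lemmas~3 and~4]{ABGL}, and we include the short argument. The algorithm there enumerates the facilities that take part in this structure, which causes the factor $\binom nm$. We enumerate only its shape, and let one assignment problem choose all facilities.

\begin{proof}
Fix an optimal set of facilities and an optimal vertex $x$ of its transportation polytope. Close the facilities with load zero. The support of $x$ is a forest, and each tree contains at most one facility with load below $s$. Otherwise we could shift flow in both directions along a cycle, or along a path between two such facilities, and $x$ would not be a vertex.

Root each tree at its facility with load below $s$ if it has one, and at a client otherwise. Call a facility \emph{regular} if it sends $s$ units to a single client, and \emph{irregular} otherwise. Regular facilities are leaves. An irregular facility is either a root or a full facility with at least two neighbors, so it has a child. Hence there are at most $m$ irregular facilities.

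Delete the regular facilities, and rename the irregular ones $1,\dots,t$. We call the resulting rooted forest the \emph{shape} of $x$. It is specified by $t$ and by the parent, if any, of each node. So there are at most $(m+1)^{2m+1}$ shapes.

The shape determines the flows on its edges from the leaves upwards. Each such flow lies strictly between $0$ and $s$. For a non-root client $j$, the flow from its parent is $d_j$ minus the flow from its irregular children, reduced modulo $s$. For a non-root irregular facility, the flow to its parent is $s$ minus the flow to its children. The demand of $j$ not covered by these flows is $q_js$, where $q_j$ is the number of regular facilities serving $j$.

The algorithm tries every shape and computes the flows by these rules. It discards the shape if any of the following occurs:
\begin{itemize}
\item a flow is negative, or an irregular facility has load above $s$;
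\item some $q_j$ is not a nonnegative integer;
\item $t+\sum_jq_j>k$.
\end{itemize}
Otherwise it creates $t+\sum_jq_j$ \emph{slots}. There is one slot for each irregular facility, carrying its vector of flows. For each client $j$ there are $q_j$ slots that send $s$ units to $j$. Giving facility $i$ a slot with flow vector $w$ costs $f_i+\sum_jc_{ij}w_j$.

Any assignment of distinct facilities to the slots is a feasible solution of CKFL with that total cost. For the shape of $x$, the optimal solution is such an assignment. A cheapest assignment can be found with $O(n^3)$ operations, after $O(mn^2)$ operations to compute the slot costs. Returning the best assignment over all shapes proves the theorem.
\end{proof}

\end{document}
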